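\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,esint,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Mbar}{\overline M}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ricbar}{\overline{\Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hD}{\widehat D}
\newcommand{\hL}{\widehat\Delta}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title{A Calabi--Bernstein theorem for standard static spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study entire maximal graphs in standard static spacetimes with complete base and nonnegative Ricci tensor. We prove that the hyperbolic angle $\theta$ and the warping function $h$ always satisfy $1-\sech\theta\le h/\sup h$. In particular, if $h$ is unbounded, the slices are the only entire maximal graphs. If $h$ is bounded, any other one grows linearly both to the future and to the past, so it lies in no half-space. Nothing is assumed about sectional curvatures, and neither the horizontal nor the vertical part of the Ricci condition can be dropped. The results follow from a Harnack inequality and an interior gradient estimate. In Lorentzian products with Ricci curvature bounded below we also find the optimal bound for $\theta$ in terms of the height.
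\end{abstract}

\maketitle

\section{Introduction and main results}

In General Relativity, maximal hypersurfaces serve as preferred instants of time. A static spacetime has an obvious family of them, orthogonal to its timelike Killing field, and it is natural to ask when there are no others. In Lorentz--Minkowski space there are others, but by the theorem of Calabi \cite{Ca} and Cheng--Yau \cite{CY} the entire ones are hyperplanes. In particular, those lying on one side of a horizontal hyperplane are horizontal.

Throughout the paper $(P,\sigma)$ is a connected, complete, noncompact Riemannian manifold of dimension $m\ge2$, and $h$ is a smooth positive function on $P$. The standard static spacetime $\Mbar=P\times_h\R$ is $P\times\R$ with the metric $\sigma-h^2dt^2$. Vectors tangent to the slices $P\times\{t\}$ are called horizontal. For a connected spacelike hypersurface $\psi=(\pi,\tau):M\to P\times\R$, we denote by $\theta\ge0$ the hyperbolic angle between its future unit normal and $\partial_t$, and by $H$ its mean curvature. We call $\psi$ \emph{entire} if $\pi$ is a covering map. This includes all graphs over $P$ and all hypersurfaces that are complete in the induced metric. Balls in $M$ refer to the metric $\pi^*\sigma$, and we write $h$ for $h\circ\pi$.

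Our curvature conditions are
\begin{align}
\Ricbar(X,X)&\ge0\quad\text{for every horizontal }X,\tag{H}\label{H}\\
\Ricbar(\partial_t,\partial_t)&\ge0.\tag{V}\label{V}
\end{align}
Together they say that $\Ricbar$ is nonnegative as a quadratic form. For a Lorentzian product ($h\equiv1$) they reduce to $\Ric\ge0$ on $P$. For a static perfect fluid in dimension $3+1$, with density $\varrho$ and pressure $p$, they read $\varrho\ge p$ and $\varrho+3p\ge0$.

Albujer and Al\'ias \cite{AA} extended the Calabi--Bernstein theorem to Lorentzian products over surfaces of nonnegative curvature. In any dimension, Colombo, Pelegr\'in and Rigoli \cite[Theorem 9]{CPR} considered products with $\Ric\ge-(m-1)G$ and sectional curvature bounded below. They proved that an entire maximal hypersurface missing the slice $t=t_0$ satisfies
\begin{equation}\label{old}
\cosh\theta\le e^{(m-1)\sqrt{2G}\,|\tau-t_0|},
\end{equation}
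and deduced a half-space theorem: if $\Ric\ge0$, such a hypersurface is a slice \cite[Corollary 7]{CPR}. For nonconstant $h$, they showed that under \eqref{H} an entire hypersurface with constant $H$ and bounded $\theta$ is maximal \cite[Corollary 1]{CPR}. Their uniqueness results in that setting need volume conditions of parabolic type \cite[Theorems 7 and 8]{CPR}. See also \cite{LLLM}, where $P$ has nonnegative sectional curvature and $h$ is convex.

Our main result allows an arbitrary warping function and assumes only the sign of the Ricci tensor.

\begin{thm}\label{main}
Let $\Mbar=P\times_h\R$ satisfy \eqref{H} and \eqref{V}. Every entire maximal hypersurface $\psi:M\to\Mbar$ satisfies
\begin{equation}\label{universal}
1-\frac1{\cosh\theta}\le\frac{h}{\sup_Ph}\qquad\text{on }M,
\end{equation}
where the right-hand side is $0$ if $h$ is unbounded. Moreover, for a constant $C=C(m)$,
\begin{equation}\label{growth}
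1-\frac1{\cosh\theta}\le C\alpha h,\qquad\text{where}\quad
\alpha=\liminf_{R\to\infty}\frac1R\min\Big\{\sup_{B_R}\tau,\ \sup_{B_R}(-\tau)\Big\}.
\end{equation}
\end{thm}

The number $\alpha$ does not depend on the centre of the balls. As a consequence we have

\begin{crl}\label{CB}
Assume \eqref{H} and \eqref{V}.
\begin{itemize}
\item[(a)] If $h$ is unbounded, every entire maximal hypersurface is a slice.
\item[(b)] For any $h$, an entire maximal hypersurface with $\alpha=0$ is a slice. This applies in particular if it misses some slice.
\end{itemize}
\end{crl}

\begin{rmk}
Part (a) places no restriction on the hypersurface, and it has no counterpart in Lorentzian products. Part (b) extends \cite[Corollary 7]{CPR} from products to static spacetimes, removes the sectional curvature bound, and weakens the half-space condition to sublinear growth on one side. This growth rate is optimal. Indeed, if $P$ splits off a line with coordinate $z$, and $h$ is bounded and independent of $z$, then $t=\lambda z$ is maximal whenever $|\lambda|\sup h<1$. These examples with $h\equiv1$ also show that \eqref{universal} cannot be improved by a constant factor.
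\end{rmk}

For constant mean curvature we obtain the following. Compare \cite[Corollaries 1 and 4]{CPR}, where $\theta$ is always assumed bounded and the conclusion is maximality.

\begin{crl}\label{CMC}
Assume \eqref{H} and \eqref{V}. An entire hypersurface of constant mean curvature is a slice in each of the following cases:
\begin{itemize}
\item[(a)] $\theta$ is bounded, and either $h$ is unbounded or $\alpha=0$;
\item[(b)] $\tau$ is bounded, and $h$ grows at most linearly.
\end{itemize}
\end{crl}

Theorem \ref{main} rests on two local estimates. We call a smooth function $u$ on an open subset of $P$ a \emph{solution} if its graph is spacelike and maximal. For a ball $B$, we denote by $\kappa B$ the concentric ball with $\kappa$ times the radius.

\begin{thm}\label{harnack}
Suppose that $L^{-1}\sigma_0\le\sigma\le L\sigma_0$ and $L^{-1}h_0\le h\le Lh_0$, where $(\sigma_0,h_0)$ satisfies \eqref{H} and \eqref{V}. There are constants $\kappa,C$, depending only on $m$ and $L$, with the following property. If $B\subset P$ is a ball of radius $R$ and $u$ is a solution on $\kappa B$, then
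\begin{equation}\label{oscb}
\osc_Bu\le\frac{CR}{\sup_Bh}.
\end{equation}
If in addition $u\ge0$, then $\sup_Bu\le C\inf_Bu$.
\end{thm}

Thus the half-space theorem survives bounded changes of the metric.

\begin{crl}\label{stable}
Under the assumptions of Theorem \ref{harnack}, an entire maximal hypersurface that misses some slice is a slice.
\end{crl}

The second estimate involves no bound on $h$, on its derivatives or on the sectional curvature.

\begin{thm}\label{interior}
Let $u$ be a solution on a ball $B_R(o)\subset P$. Suppose that for some $G\ge0$, over this ball,
\begin{equation}\label{RicG}
\Ricbar(X,X)\ge-G|X|^2\ \text{ for horizontal }X,\qquad \Ricbar(\partial_t,\partial_t)\ge-Gh^2.
\end{equation}
Then
\[
1-\frac1{\cosh\theta(o)}\le C(m)\Big(\frac1R+\sqrt G\Big)\,h(o)\osc_{B_R(o)}u.
\]
\end{thm}

In Lorentzian products we can also replace \eqref{old} with the optimal bound. It is the analogue of the sharp estimate of Li and Wang \cite{LW} for positive harmonic functions.

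\begin{thm}\label{product}
Let $h\equiv1$ and $\Ric\ge-(m-1)G$ on $P$, with $G>0$. An entire maximal hypersurface missing the slice $t=t_0$ satisfies
\[
\theta\le(m-1)\sqrt G\,|\tau-t_0|.
\]
Equality holds identically for a graph over the hyperbolic space of curvature $-G$.
\end{thm}

One might hope to prove Corollary \ref{CB} under \eqref{H} alone, or under the timelike convergence condition ($\Ricbar\ge0$ on timelike vectors). Both statements are false.

\begin{thm}\label{examples}
There are globally hyperbolic standard static spacetimes with complete base of the following two kinds.
\begin{itemize}
\item[(a)] For every $m\ge2$: the timelike convergence condition, hence \eqref{V}, holds, $h$ is unbounded, and there is a bounded nonconstant solution on $P$.
\item[(b)] For every sufficiently large $m$: \eqref{H} holds, $h\le1$, and there is a nonnegative nonconstant solution on $P$.
\end{itemize}
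\end{thm}

We do not know whether \eqref{V} is needed in low dimensions.

Section 3 proves Theorem \ref{harnack} by De Giorgi's method. For minimal graphs in Riemannian products, Ding \cite{Di} obtained a Liouville theorem from volume doubling and a Poincar\'e inequality, and Colombo, Magliaro, Mari and Rigoli \cite{CMMR} obtained a gradient estimate under a Ricci bound alone. Section 5 follows the latter paper in replacing Hessian comparison with volume growth. The core of the paper is Section 4. There we use a two-point maximum principle, as in \cite{IL,AX}, but we apply it to hypersurfaces parallel to the graph and let their distances from the graph vary as well. The form of the test function was suggested by the product in the monotonicity formula of \cite{ACF}. Section 6 contains the examples.

\section{The geometric setting}

An entire hypersurface lifts to the graph of $\tau$ over the complete manifold $(M,\pi^*\sigma)$, and our hypotheses lift with it. So we assume from now on that $M=P$ and that $\psi$ is the graph of a function $u$.

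We write $D$, $\Delta$, $d$ and $dv$ for the connection, Laplacian, distance and measure of $\sigma$. We write $r$ for the distance from a point $o$, and $B_R=B_R(o)$. Set
\[
f=\log h,\qquad \Delta_h=\Delta+\langle Df,D\,\cdot\,\rangle,\qquad d\nu=h^2dv.
\]
Unless stated otherwise, $C$ denotes constants depending only on $m$. By \cite[Section 2]{CPR}, the graph is spacelike when $h|Du|<1$, and then
\begin{equation}\label{eq}
\cosh\theta=(1-h^2|Du|^2)^{-1/2},\qquad \diver(h^2\cosh\theta\,Du)=mHh.
\end{equation}
If $u$ is a solution, so are $\pm u+\text{const}$. For horizontal $X$ we have $\Ricbar(X,\partial_t)=0$ and
\begin{equation}\label{ric}
\Ricbar(X,X)=(\Ric-D^2f)(X,X)-\langle Df,X\rangle^2,\qquad
\frac{\Ricbar(\partial_t,\partial_t)}{h^2}=\frac{\Delta h}{h}=\Delta_hf.
\end{equation}

Condition \eqref{H} is a Bakry--\'Emery bound for the measure $h\,dv$, see \cite{Qi}. The measure attached to equation \eqref{eq} is $\nu$, however. The next lemma shows that \eqref{H} controls it too. Its second inequality is a weighted form of the segment inequality of Cheeger and Colding \cite{CC}.

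\begin{lemma}\label{measure}
Assume \eqref{H}, and let $\mu$ be either $dv$ or $\nu$. For every ball $B$ of radius $R$ and every Borel function $\phi\ge0$,
\begin{equation}\label{segment}
\mu(2B)\le C\mu(B),\qquad
\fint_B\fint_B\Big(\int_{c_{xy}}\phi\Big)d\mu(x)\,d\mu(y)\le CR\fint_{2B}\phi\,d\mu.
\end{equation}
Here $c_{xy}$ is the minimizing geodesic from $x$ to $y$, which is unique for almost every pair.
\end{lemma}

\begin{proof}
Use polar coordinates at a point $x$. Along a unit speed geodesic from $x$, let $J(t)$ be the density of $dv$ and $W(t)$ the density of $\mu$, both set to zero after the cut point. Before the cut point, $\Theta=(\log Jh)'$ satisfies, by the Riccati inequality and \eqref{H},
\[
\Theta'\le-\frac{(\Theta-f')^2}{m-1}-f'^2\le-\frac{\Theta^2}m.
\]
Hence $\Theta\le m/t$. Fix $s$ before the cut point and put $Z(t)=1/s+\int_s^tf'^2$. For $t\ge s$ we get $\Theta\le(m+1)/s-Z$. Since $(\log W)'=\Theta\pm f'$,
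\[
\Big(\log\frac WZ\Big)'\le\frac{m+1}s-Z+|f'|-\frac{f'^2}Z\le\frac{m+1}s-\frac34Z.
\]
Therefore $\big(e^{-(m+1)(t-s)/s}\,W/Z\big)'\le-\frac34e^{-(m+1)(t-s)/s}\,W$. Integrating,
\begin{equation}\label{oned}
\int_s^{2s}W\le\tfrac43e^{m+1}\,s\,W(s).
\end{equation}
This also holds, trivially, for $s$ after the cut point.

Averaging \eqref{oned} over $s\in[3R/4,R]$ gives $\int_R^{3R/2}W\le C\int_0^RW$, and doubling follows. For the second inequality, by symmetry it is enough to integrate $\phi$ over the half of $c_{xy}$ nearer to $y$. Fix $x$ and integrate in $y$ in polar coordinates. A point at distance $s\le2R$ from $x$ lies on that half only if $s\le d(x,y)\le2s$. By \eqref{oned} it is counted with weight at most $CR\,W(s)$. Since $c_{xy}\subset2B$, the integral is at most $CR\int_{2B}\phi\,d\mu$.
\end{proof}

Write $\phi_B$ for the mean of $\phi$ on $B$. Applying \eqref{segment} to $|D\phi|$ gives the Poincar\'e inequality $\fint_B|\phi-\phi_B|\,d\mu\le CR\fint_{2B}|D\phi|\,d\mu$. We use three known consequences of doubling and of this inequality, in which $2$ may be replaced by any fixed factor. Their constants depend only on the constants in these two properties.

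\begin{itemize}
\item[(A)] \cite[Corollary 9.8]{HK} There is $\chi>1$ such that $\big(\fint_B|\phi-\phi_B|^\chi d\mu\big)^{1/\chi}\le CR\fint_B|D\phi|\,d\mu$ for Lipschitz $\phi$. If $\phi$ vanishes on half of $B$, the term $\phi_B$ can be omitted.
\item[(B)] \cite[Section 7]{KS} Let $u\ge0$ be locally Lipschitz on an open set $\Omega$. Suppose that
\[
\int_{B_s}|D(u-k)_\pm|^2d\mu\le\frac{C}{(t-s)^2}\int_{B_t}(u-k)_\pm^2\,d\mu
\]
for all $k\in\R$ and all concentric balls $B_s\subset B_t\Subset\Omega$ with $s<t$. Then, for a fixed $\kappa$, we have $\sup_Bu\le C\inf_Bu$ whenever $\kappa B\subset\Omega$.
\item[(C)] \cite[Chapter 8]{BB} Let $\mu=dv$, and let $\phi\ge0$ be smooth on $P$. If $\Delta\phi\ge0$, then $\sup_B\phi^2\le C\fint_{2B}\phi^2dv$. If $\Delta\phi\le0$, then $\fint_B\phi^p\,dv\le C\inf_B\phi^p$ for a fixed $p>0$.
\end{itemize}

Under \eqref{V} the function $h$ is subharmonic. So \eqref{H} and \eqref{V}, through (C) and the doubling of $\nu$, give
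\begin{equation}\label{hsup}
\big(\sup_Bh\big)^2\vol(B)\le C\nu(B)\qquad\text{for every ball }B.
\end{equation}

\section{A half-space theorem}

In this section averages are taken with respect to $\nu$. We use only the doubling and Poincar\'e inequalities for $\nu$, and \eqref{hsup}. These are preserved by the changes of $\sigma$ and $h$ allowed in Theorem \ref{harnack}, so constants may now depend on $L$ as well.

Equation \eqref{eq} is not uniformly elliptic. It still yields an energy inequality, provided the comparison function is uniformly spacelike.

\begin{lemma}\label{energy}
Let $u$ satisfy \eqref{eq} near the closure of a ball $B$. Let $\varphi$ be Lipschitz on $\overline B$ with $\varphi\ge u$ on $\partial B$, and let $A=B\cap\{u>\varphi\}$. If $h|D\varphi|\le1/2$ a.e.\ on $A$, then
\[
m\int_AH(u-\varphi)h\,dv+\frac13\int_A\cosh\theta\,|Du|^2d\nu\le3\int_A|D\varphi|^2d\nu.
\]
\end{lemma}

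\begin{proof}
Test \eqref{eq} with $(u-\varphi)_+$. It is enough to check that on $A$
\[
\cosh\theta\,\langle Du,Du-D\varphi\rangle\ge\tfrac13\cosh\theta\,|Du|^2-3|D\varphi|^2.
\]
This is clear where $|Du|\ge\frac32|D\varphi|$. Elsewhere $h|Du|\le3/4$, so $\cosh\theta\le2$ and $\cosh\theta\,|Du||D\varphi|\le3|D\varphi|^2$.
\end{proof}

Let $w$ be any Lipschitz function with $h|Dw|\le1$. By \eqref{hsup} and (A), on a ball $B$ of radius $R$,
\begin{equation}\label{mean}
\fint_B|Dw|^2\le\frac{C}{(\sup_Bh)^2},\qquad \fint_B|w-w_B|\le\frac{CR}{\sup_Bh}.
\end{equation}
Summing over dyadic balls centred at $x$, we get
\begin{equation}\label{point}
|w(x)-w_{B_s(x)}|\le\frac{Cs}{h(x)}.
\end{equation}
Thus $w$ can be far above its mean only where $h$ is small. This is what makes Lemma \ref{energy} applicable in the next proof.

\begin{lemma}\label{sup}
If $u$ is a solution near $\overline{2B}$ and $w=(u-k)_+$, then $\sup_Bw\le C\fint_{2B}w$.
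\end{lemma}

\begin{proof}
\textbf{Step 1.} We claim that there is $\eps_1>0$ with the following property. If $0\le w\le K$ on a ball $B'=B_s(z)\subset 2B$ and $\fint_{B'}w\le\eps_1K$, then $w(z)\le K/2$.

For $j\in[K/8,K/2]$ let $\varphi_j=k+j+2Kd(z,\cdot)/s$ and $A_j=B'\cap\{u>\varphi_j\}$. Then $A_j\subset\frac12B'\cap\{w>K/8\}$. For $x\in A_j$ and $\eta\le1/2$, \eqref{point} and doubling give
\[
K/8\le C_\eta\,\eps_1K+C\eta s/h(x).
\]
Choosing first $\eta$ and then $\eps_1$ small, we obtain $hK/s\le1/4$ on $A_j$. So Lemma \ref{energy} applies to $\varphi_j$.

Put $a(j)=\nu(A_j)/\nu(B')\le8\eps_1$ and $I(j)=\fint_{B'}(u-\varphi_j)_+$. Lemma \ref{energy} and the Cauchy--Schwarz inequality give $\fint_{B'}|D(u-\varphi_j)_+|\le CaK/s$. By (A) and H\"older's inequality,
\[
I\le CKa^{1+\gamma},\qquad\gamma=1-1/\chi.
\]
Since $I'=-a$ a.e., we have $(I^{\gamma/(1+\gamma)})'\le-C^{-1}K^{-1/(1+\gamma)}$ as long as $I>0$. Also $I(K/8)\le\eps_1K$. Hence $I(K/2)=0$ if $\eps_1$ is small, and the claim follows.

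\textbf{Step 2.} Let $B=B_R(z_0)$. By doubling, there is $N$ such that $\nu(2B)\le C(R/s)^N\nu(B_s(z))$ for $z\in2B$ and $s\le2R$. Put $\varrho=2R-d(z_0,\cdot)$, and let $z$ maximize $\varrho^Nw$ on $\overline{2B}$. We may assume that the maximum is positive. For $s=(1-(2/3)^{1/N})\varrho(z)$ we have $w\le\frac32w(z)$ on $B_s(z)$. Step 1 with $K=\frac32w(z)$ forces
\[
\eps_1w(z)\le\fint_{B_s(z)}w\le C(R/s)^N\fint_{2B}w.
\]
Therefore $R^N\sup_Bw\le\varrho(z)^Nw(z)\le CR^N\fint_{2B}w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Apply Lemma \ref{sup} to $\pm(u-u_{2B})$ and use \eqref{mean}. This gives \eqref{oscb}.

For the Harnack inequality we verify the hypothesis of (B). Let $w=(u-k)_+$, let $B'=B_s(z)$ have $\overline{4B'}$ in the domain of $u$, and put $K=\sup_{2B'}w$. We claim that $\fint_{B'}|Dw|^2\le CK^2/s^2$. If $2K\sup_{2B'}h\le s$, this is Lemma \ref{energy} on $2B'$ with $\varphi=k+K(d(z,\cdot)-s)_+/s$. Otherwise it follows from \eqref{mean} on $2B'$. By Lemma \ref{sup},
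\[
\int_{B'}|Dw|^2d\nu\le\frac C{s^2}\int_{4B'}w^2d\nu.
\]
Given concentric balls $B_s\subset B_t$, cover $B_s$ by balls of radius $(t-s)/4$ centred at a maximal $(t-s)/4$-separated subset of $B_s$. Their fourfold enlargements lie in $B_t$ and have bounded overlap. Summing gives the inequality in (B) for $(u-k)_+$. The same argument applies to $-u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
After changing the sign of $u$ and adding a constant, we have $\inf_Pu=0$. Then $\sup_{B_R}u\le C\inf_{B_R}u\to0$ as $R\to\infty$.
\end{proof}

\section{Hyperbolic angle estimates}

Theorems \ref{main} and \ref{interior} follow from the next estimate.

\begin{prp}\label{key}
Let $0<2R\le R'$ and $GR^2\le1$, and suppose that \eqref{RicG} holds over $B_{R'}$. Let $u$ be a solution near $\overline{B_{R'}}$, and put $\omega=\osc_{B_{R'}}u$. Let $\lambda,\beta\ge0$ be such that
\begin{equation}\label{modulus}
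u(y)-u(x)\le\lambda\,d(x,y)+\beta\qquad\text{for }x,y\in\overline{B_R}.
\end{equation}
Then, for every $\delta\in(0,1]$,
\[
\frac{1-\sech\theta(o)}{h(o)}\le(1+2\delta)\lambda+\frac{C\beta}{\delta R}+CR\Big(\frac1{R'^2}+G\Big)\omega.
\]
\end{prp}

We may assume $\omega>0$. The proof needs two lemmas. The first concerns the hypersurfaces parallel to the graph.

Give $P\times\R$ the \emph{Riemannian} product metric $\sigma+d\ell^2$, with connection $\hD$, and put $\hL=\Delta_h+\partial_\ell^2$. The symbol $D$ still refers to $P$. Let $\cT(c)=\int_ch^{-1}$ be the length of a curve $c$ in the conformal metric $h^{-2}(\sigma+d\ell^2)$. With $\Omega=\overline{B_{R'}}$, define
\begin{equation}\label{defU}
U(y,\ell)=\max\big\{u(x)-\cT(c):\ x\in\Omega,\ c\text{ joins }(y,\ell)\text{ to }(x,0)\text{ in }\Omega\times\R\big\}.
\end{equation}
Geometrically, for $\ell>0$ the graph of $U(\cdot,\ell)$ lies at Lorentzian distance $\ell$ in the past of the graph of $u$.

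The maximum exists by the Arzel\`a--Ascoli theorem, and $U$ is locally Lipschitz on $B_{R'}\times\R$. Since $h|Du|<1$, we have $U(y,0)=u(y)$. Rescaling the last component of $c$ shows that $U$ is nonincreasing in $\ell\ge0$. Also $U\le\max_\Omega u-\ell/\max_\Omega h$.

Consider the eikonal equation
\begin{equation}\label{eik}
|DV|^2+V_\ell^2=h^{-2}.
\end{equation}
Differentiating it in $\ell$ gives
\begin{equation}\label{eikl}
\langle DV,DV_\ell\rangle=-V_\ell V_{\ell\ell}.
\end{equation}
Near $B_{R'}\times\{0\}$, the method of characteristics gives a smooth solution $V_0$ of \eqref{eik} with $V_0=u$ and $\partial_\ell V_0=-1/(h\cosh\theta)$ at $\ell=0$. The characteristics are geodesics of the conformal metric and compete in \eqref{defU}, so $V_0\le U$ for small $\ell\ge0$. By \eqref{eikl},
\begin{equation}\label{initial}
\hL V_0=\Delta_hu+\langle Du,D\log(h\cosh\theta)\rangle=\frac{\diver(h^2\cosh\theta\,Du)}{h^2\cosh\theta}\qquad\text{at }\ell=0.
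\end{equation}
This identity holds for any spacelike initial datum, and its right-hand side vanishes for a solution.

\begin{lemma}\label{support}
Let $Y=(y,\ell)$ with $y\in\overline{B_R}$, $\ell>0$ and $U(Y)\ge\min_\Omega u$. There is a smooth solution $V\le U$ of \eqref{eik} near $Y$ such that
\[
V(Y)=U(Y),\qquad V_\ell(Y)\le0,\qquad \hL V(Y)\ge-E,\quad\text{where } E=(9m/R'^2+2G)\,\omega.
\]
\end{lemma}

\begin{proof}
Let $V$ be any smooth solution of \eqref{eik}. Put $N=h\hD V$ and $f_N=\langle Df,N\rangle$, and let $\Pi$ be the restriction of $\hD^2V$ to the $m$-dimensional space $N^\perp$. Differentiating \eqref{eik} gives $\hD^2V(N,\cdot)=-df/h$. Hence
\[
\cH:=\hL V=\operatorname{tr}\Pi,\qquad |\hD^2V|^2=|\Pi|^2+h^{-2}(2|Df|^2-f_N^2).
\]
The weighted Bochner formula reads
\[
h^{-2}(2|Df|^2-\Delta_hf)=\tfrac12\hL|\hD V|^2=|\hD^2V|^2+\langle\hD V,\hD\cH\rangle+(\Ric-D^2f)(DV,DV).
\]
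Let $s$ be the parameter of the flow of $-\hD V$. By \eqref{ric} and \eqref{RicG},
\begin{equation}\label{riccati}
\frac{d\cH}{ds}=|\Pi|^2+\Ricbar(DV,DV)+\frac{\Delta_hf}{h^2}\ge\frac{\cH^2}m-\frac{2G}{h^2}.
\end{equation}
On an arc $c'$ of a flow line, $\int h^{-2}ds=\cT(c')$, and the total increment of $s$ is $\int_{c'}h$.

Let $c$ be a maximizer in \eqref{defU} for $Y$. Then $\cT(c)\le\omega$. We construct $V$ by Calabi's device of support functions, cf.\ \cite{Es}.

Suppose first that $c$ meets $\partial\Omega\times\R$. Let $c'$ be its initial arc of product length $R'/3$, and let $Q$ be the end of $c'$. This arc lies in the interior and extends past $Q$ as a minimizing geodesic. So no point of it, $Y$ included, is conjugate to $Q$. The conformal length $\varrho$ of nearby geodesics from $Q$ is therefore smooth near $c'\setminus\{Q\}$. The function $V=U(Q)-\varrho$ solves \eqref{eik} and satisfies $V\le U$, with equality on $c'$. Riccati comparison in \eqref{riccati}, applied to $\cH+2G\int h^{-2}ds$, gives
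\[
\cH(Y)\ge-\frac m{\int_{c'}h}-2G\omega.
\]
By Cauchy--Schwarz, $\int_{c'}h\ge(R'/3)^2/\cT(c')\ge R'^2/(9\omega)$. Thus $\cH(Y)\ge-E$.

Suppose next that $c$ avoids $\partial\Omega\times\R$, and let $(x_0,0)$ be its endpoint. By the first variation formula, $c$ is the characteristic of $V_0$ from $(x_0,0)$. It is also a characteristic for the initial datum $u_\eta=u-\eta\,d(x_0,\cdot)^2$, where $\eta>0$. The characteristics of $u_\eta$ do not focus at any point of $c$, $Y$ included. Indeed, a focal point would give a Jacobi field $J$ vanishing there, with $J\ne0$ at $(x_0,0)$, along which the second variation of $u_\eta(x)-\cT$ is zero. The second variation of $u(x)-\cT$ would then be $2\eta|J(x_0,0)|^2>0$, contradicting maximality. So these characteristics define a smooth solution $V\le U$ of \eqref{eik} along $c$, with equality on $c$. By \eqref{initial}, $\cH(x_0,0)\to0$ as $\eta\to0$. By \eqref{riccati}, $\cH(Y)\ge\cH(x_0,0)-2G\omega\ge-E$ for small $\eta$.

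In both cases $V_\ell(Y)\le0$, because $V$ touches $U$ from below and $U$ is nonincreasing in $\ell$.
\end{proof}

The second lemma concerns the function
\[
\Gamma(\ell_+,\ell_-,d)=\frac{d^2+(\ell_++\ell_-)^2}{4\sqrt{\ell_+\ell_-}},
\]
which is homogeneous of degree one and satisfies $\Gamma\ge d$. For $\ell_\pm,d>0$ write
\[
z_\pm=\frac{2\ell_\pm}d=z\pm b,\qquad q=1+z^2,\qquad \gamma=\frac1{\sqrt{z_+z_-}},\qquad
a_\pm=\frac q{2z_\pm}-z=\frac12\Big(\frac{1+b^2}{z_\pm}-z_\pm\Big).
\]
Direct differentiation gives
\begin{equation}\label{dGamma}
\Gamma=\tfrac12q\gamma d,\qquad \Gamma_d=\gamma,\qquad \Gamma_{\ell_\pm}=-\gamma a_\pm.
\end{equation}
It also shows that the Hessian of $\Gamma$ on a vector $(z_+y_+,z_-y_-,0)$ equals $\frac\gamma d\,Q(y)$, where
\begin{equation}\label{defQ}
Q(y)=b^2(y_+-y_-)^2+\tfrac12(1-z^2)(y_++y_-)^2+q(y_+^2+y_-^2).
\end{equation}

\begin{lemma}\label{algebra}
Suppose that $a_+,a_-\ge0$, and put
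\[
T_\pm=\sqrt{1+a_\pm^2}-a_\pm,\qquad y_\pm=1-\frac{T_\pm}{z_\pm},\qquad \Lambda=\frac12\Big|\log\frac{1+a_-^2}{1+a_+^2}\Big|.
\]
Then $|b|<z\le1$, $\ 0\le y_\pm\le\frac38\Lambda$ and $Q(y)\le\frac34\Lambda^2$.
\end{lemma}

\begin{proof}
By symmetry assume $b\ge0$. The condition $a_+\ge0$ reads $1-z^2\ge2zb$, so $b<z\le1$. Moreover $z^2-z_-^2\le2zb\le1-z^2$, which gives $q\le\frac32(1+z_-^2)$.

From $1/T_\pm-T_\pm=2a_\pm$ we get $(z_\pm-T_\pm)\big(1+1/(z_\pm T_\pm)\big)=b^2/z_\pm$. Hence $T_\pm\le z_\pm$ and
\[
0\le y_\pm=\frac{b^2}{z_\pm^2+z_\pm/T_\pm}\le\frac{b^2}{1+z_-^2}\le\frac{3b^2}{2q}.
\]
Next, $1+a_\pm^2=q\big(1+(z\pm2b)^2\big)/(4z_\pm^2)$. So $(1+a_-^2)/(1+a_+^2)=A_-/A_+$, where
\[
A_\pm=(z\mp b)^2+(z^2-2b^2\pm zb)^2.
\]
We have
\begin{align*}
A_--A_+&=4zb(1-z^2+2b^2)\ge8zb^2(z+b),\\
A_-+A_+&=2(z^2+b^2+z^4-3z^2b^2+4b^4)\le2q(z^2+b^2)\le2qz(z+b).
\end{align*}
Therefore $\Lambda\ge(A_--A_+)/(A_-+A_+)\ge4b^2/q$, and $y_\pm\le\frac38\Lambda$. Finally,
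\[
Q(y)\le(b^2+4)\max y_\pm^2\le\tfrac{45}{64}\Lambda^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The proof has four steps.

\textbf{Step 1: the test function.} Let $U_+$ and $U_-$ be the functions \eqref{defU} associated with $u$ and $-u$. For $x_\pm\in\overline{B_R}$ put
\[
d=d(x_+,x_-),\qquad \rho=\frac{R^2-r^2}{2R},\qquad S=\rho(x_+)+\rho(x_-)+2\min\{d,\delta R\}.
\]
Then $S\le(1+2\delta)R\le3R$. Fix $\eta>0$ and let
\[
K=\sup\Big\{\frac{S}{\Gamma(\ell_+,\ell_-,d)}\big(U_+(x_+,\ell_+)+U_-(x_-,\ell_-)-\eta\big):\ x_\pm\in\overline{B_R},\ \ell_\pm>0\Big\}.
\]
We shall prove that
\begin{equation}\label{Kbound}
K\le(1+2\delta)R\lambda+C\beta/\delta+18R^2E.
\end{equation}

Suppose $K>0$. Since $U_++U_-\le u(x_+)-u(x_-)$, the distance $d$ is bounded away from $0$ wherever $U_++U_->\eta$. On that set $\ell_\pm$ are bounded above, and $\Gamma\to\infty$ if one of them tends to $0$. So the supremum is attained, and we work at a point where it is. There $U_+\ge u(x_-)$ and $U_-\ge-u(x_+)$, so Lemma \ref{support} provides support functions $V_\pm$.

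Let $\eps_0=\eps_0(m)\le1/10$ be a small constant, fixed in Step 3. If $d\ge\min\{\eps_0S,\delta R\}$, then $S/d\le C/\delta$, and \eqref{modulus} gives
\[
K\le S(\lambda d+\beta)/d\le(1+2\delta)R\lambda+C\beta/\delta.
\]
We may therefore assume that
\[
d<\delta R\qquad\text{and}\qquad\eps:=d/S<\eps_0.
\]
Since $|D\rho|\le1$, a point $x_\pm$ on $\partial B_R$ would give $S\le3d$. So both points lie in $B_R$. A minimizing geodesic $c$ from $x_-$ to $x_+$ lies in $B_{2R}$. Let $n_\pm$ be its outward unit tangents at $x_\pm$. Below, $O(\eps)$ denotes a scalar or vector of size at most $C\eps$.

\textbf{Step 2: first order conditions.} Varying $\ell_\pm$ and using \eqref{dGamma}, we find
\[
\partial_\ell V_\pm=-\frac{K\gamma}S\,a_\pm.
\]
Hence $a_\pm\ge0$, and Lemma \ref{algebra} applies. In particular $q\le2$, $\gamma\ge1$ and $0\le z_\pm a_\pm\le1$.

The function $\Gamma/S$ is decreasing in $\rho(x_\pm)$. It is increasing in $d$ near our point, because $\partial_d(\Gamma/S)=(1-q\eps)\gamma/S$. So we may replace $\rho$ by smooth lower support functions and $d$ by a smooth upper support function, and we keep the same names. By the weighted Laplacian comparison theorem \cite{Qi} and $GR^2\le1$, we can arrange that $\Delta_h\rho\ge-C/R$ at $x_\pm$. For $d$ we take the length of the variations of $c$ obtained by linear interpolation in a parallel frame. Now the smooth function $V_++V_--K\Gamma/S$ has a local maximum at our point.

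Varying $x_\pm$ and using $\Gamma/S\le\gamma\eps$, we get $DV_\pm=\frac{K\gamma}S(n_\pm+O(\eps))$. By \eqref{eik},
\[
\frac1{h(x_\pm)}=\frac{K\gamma}S\sqrt{1+a_\pm^2}\,(1+O(\eps)).
\]
Consequently
\begin{equation}\label{first}
|f(x_+)-f(x_-)|=\Lambda+O(\eps),\qquad
\mathbf T_\pm:=\frac{DV_\pm}{h^{-1}-\partial_\ell V_\pm}=T_\pm\big(n_\pm+O(\eps)\big).
\end{equation}

\textbf{Step 3: second order conditions.} Let $E_1^\pm=n_\pm$. For $2\le i\le m$, let $E_i^\pm$ be the values at $x_\pm$ of parallel orthonormal fields normal to $c$. Let $X_i$ be the tangent vector to $(P\times\R)^2$ which moves $x_\pm$ with velocity $E_i^\pm$ and $\ell_\pm$ with velocity $\langle\mathbf T_\pm,E_i^\pm\rangle$. At our point define
\[
\cL\Phi=\sum_{i=1}^m\operatorname{Hess}\Phi(X_i,X_i)+\sum_\pm\langle Df(x_\pm),D_{x_\pm}\Phi\rangle.
\]
For each sign, \eqref{eik} and \eqref{eikl} give
\[
2\langle\mathbf T,DV_\ell\rangle+|\mathbf T|^2V_{\ell\ell}
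=\Big(\frac{-2V_\ell}{h^{-1}-V_\ell}+\frac{h^{-1}+V_\ell}{h^{-1}-V_\ell}\Big)V_{\ell\ell}=V_{\ell\ell}.
\]
This identity is the reason for the choice of $\mathbf T_\pm$. It shows that $\cL V_\pm=\hL V_\pm\ge-E$. Since we are at a local maximum,
\begin{equation}\label{max}
K\,\cL(\Gamma/S)\ge-2E.
\end{equation}

We now bound $\cL(\Gamma/S)$ from above. By the second variation formula, \eqref{ric} and \eqref{RicG},
\[
\cL d=-\int_c(\Ric-D^2f)(c',c')\le-\int_c\big((f\circ c)'\big)^2+Gd\le-\frac{(f(x_+)-f(x_-))^2}d+Gd.
\]
We have $Gd=G\eps S\le9\eps/S$, so \eqref{first} yields
\begin{equation}\label{gain}
\cL d\le-\frac{\Lambda^2-C\eps\Lambda}d+\frac{9\eps}S.
\end{equation}

In the variables $(\ell_+,\ell_-,d)$, by \eqref{first} and $T_\pm\le z_\pm$,
\[
X_1=(z_+,z_-,2)-(z_+\tilde y_+,z_-\tilde y_-,0),\qquad X_i=\big(z_+O(\eps),z_-O(\eps),0\big)\quad(i\ge2),
\]
where $\tilde y_\pm=y_\pm+O(\eps)$. The vector $(z_+,z_-,2)=\frac2d(\ell_+,\ell_-,d)$ is radial, so it lies in the kernel of the Hessian $\Gamma''$. The coefficients of $Q$ are bounded. Thus Lemma \ref{algebra} gives
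\begin{equation}\label{cost}
\frac1\gamma\sum_i\Gamma''(X_i,X_i)\le\frac1d\Big(\frac34\Lambda^2+C\eps\Lambda+C\eps^2\Big).
\end{equation}
Moreover, by \eqref{dGamma} and $y_\pm\ge0$,
\[
X_1\Gamma=\gamma\Big(q+\sum_\pm z_\pm a_\pm\tilde y_\pm\Big)\ge\gamma(1-C\eps),\qquad |X_i\Gamma|\le C\gamma\eps\quad(i\ge2).
\]
We also have $X_1S\ge2$, $|X_iS|\le6$ for all $i$, and $\cL S\ge2\cL d-C/R$. The quotient rule gives
\[
\cL\frac\Gamma S=\frac{\gamma\,\cL d+\sum_i\Gamma''(X_i,X_i)}S-\frac2{S^2}\sum_iX_i\Gamma\,X_iS-\frac\Gamma{S^2}\cL S+\frac{2\Gamma}{S^3}\sum_i(X_iS)^2.
\]
Use $\Gamma/S=q\gamma\eps/2$ and $S\le3R$, and then \eqref{gain} and \eqref{cost}:
\begin{align*}
\frac S\gamma\,\cL\frac\Gamma S&\le(1-q\eps)\,\cL d+\frac1\gamma\sum_i\Gamma''(X_i,X_i)-\frac{4-C\eps}S\\
&\le\frac1d\Big(-\big(\tfrac14-2\eps\big)\Lambda^2+C\eps\Lambda+C\eps^2\Big)-\frac{4-C\eps}S.
\end{align*}
By Young's inequality, the first term on the last line is at most $C\eps^2/d=C\eps/S$. Fix $\eps_0$ so small that the whole line is at most $-1/S$. Then $\cL(\Gamma/S)\le-\gamma/S^2\le-1/(9R^2)$, and \eqref{max} gives $K\le18R^2E$. This proves \eqref{Kbound}.

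\textbf{Step 4: conclusion.} Letting $\eta\to0$, we see that $S(U_++U_-)/\Gamma$ is everywhere bounded by the right-hand side of \eqref{Kbound}. We may assume $\theta(o)>0$. With $\theta,h,Du$ evaluated at $o$, put
\[
T=\tanh(\theta/2),\qquad x_\pm=\exp_o(\pm s\,Du/|Du|),\qquad \ell_\pm=sT.
\]
Comparing with the smooth solutions $V_0$ associated with $\pm u$, we get
\[
U_\pm(x_\pm,\ell_\pm)\ge\pm u(o)+\frac sh(\tanh\theta-T\sech\theta)+o(s)=\pm u(o)+\frac{sT}h+o(s).
\]
For small $s$ we have $\Gamma=s(1+T^2)/T$, and $S\to R$ as $s\to0$. Hence
\[
\liminf_{s\to0}\frac{S(U_++U_-)}\Gamma\ge\frac Rh\,\frac{2T^2}{1+T^2}=R\,\frac{1-\sech\theta}h.
\]
Dividing by $R$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
Apply Proposition \ref{key} with outer radius $R/2$ and inner radius $\min\{R/4,G^{-1/2}\}$. Take $\lambda=0$, $\beta=\omega$ and $\delta=1$.
\end{proof}

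\begin{proof}[Proof of Theorem \ref{main}]
Fix any $o\in P$. Combine Theorem \ref{interior}, for $G=0$, with Theorem \ref{harnack}. The Harnack inequality is applied to $u-\inf_{B_{\kappa R}}u$ and to $\sup_{B_{\kappa R}}u-u$. For every $R$ we obtain
\[
\frac{1-\sech\theta(o)}{h(o)}\le C\min\Big\{\frac1{\sup_{B_R}h},\ \frac{u(o)-\inf_{B_{\kappa R}}u}R,\ \frac{\sup_{B_{\kappa R}}u-u(o)}R\Big\}.
\]
Letting $R\to\infty$ proves \eqref{growth}. It also proves \eqref{universal} when $h$ is unbounded.

If $h$ is bounded, rescale $t$ so that $\sup h=1$. Then $1-h$ is superharmonic with infimum $0$. By (C), $\fint_{B_R}(1-h)\,dv\to0$ as $R\to\infty$. Put $\phi=1/h-1$. Since $\phi\,d\nu\le(1-h)\,dv$, \eqref{hsup} gives $\fint_{B_R}\phi\,d\nu\to0$.

Fix $\eta\in(0,1)$ and let $x,y\in\overline{B_R}$. The balls $B_{\eta R}(x)$ and $B_{\eta R}(y)$ have $\nu$-measure at least $C_\eta^{-1}\nu(B_{4R})$. Hence the following holds for large $R$, uniformly in $x$ and $y$. Each of the two balls contains a point where $h\ge1/2$, so by \eqref{oscb} the oscillation of $u$ on it is at most $C\eta R$. By \eqref{segment}, they also contain points $x',y'$ with $\int_{c_{x'y'}}\phi\le\eta R$. As $|Du|\le1+\phi$, we have $u(y')-u(x')\le d(x',y')+\eta R$. Thus \eqref{modulus} holds with $\lambda=1$ and $\beta=C\eta R$.

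Apply Proposition \ref{key} with $G=0$ and let $R'\to\infty$. The last term disappears, because $\omega\le CR'/h(o)$ by \eqref{oscb}. We get
\[
\frac{1-\sech\theta(o)}{h(o)}\le1+2\delta+C\eta/\delta.
\]
Let $\eta\to0$ and then $\delta\to0$.
\end{proof}

Corollary \ref{CB} follows at once, since $\theta\equiv0$ means that $\tau$ is constant.

\begin{proof}[Proof of Corollary \ref{CMC}]
By Corollary \ref{CB} it suffices to prove $H=0$. In case (a) this is \cite[Corollary 1]{CPR}.

In case (b), let $h\le C_0(1+r)$ and suppose $H\ne0$. Changing the sign of $u$, we may assume $H>0$. For $0<\eps\le1/(2C_0)$ put
\[
\varphi_k=k+\eps\log(1+r),\qquad I(k)=\int_P(u-\varphi_k)_+h\,dv.
\]
Then $h|D\varphi_k|\le1/2$ and $h^2|D\varphi_k|^2\le C_0\eps^2h$. Lemma \ref{energy} gives $mHI\le-3C_0\eps^2I'$. So, as $k\to-\infty$, $I$ grows at least like $\exp\big(mH|k|/(3C_0\eps^2)\big)$. On the other hand, $\{u>\varphi_k\}$ lies in the ball of radius $e^{(\sup u-k)/\eps}$, and volume grows polynomially by Lemma \ref{measure}. Hence $I(k)=O(e^{C|k|/\eps})$. For small $\eps$ this is a contradiction.
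\end{proof}

\section{The optimal estimate in Lorentzian products}

\begin{proof}[Proof of Theorem \ref{product}]
We may assume $t_0=0$ and $u>0$. Put $k_0=(m-1)\sqrt G$. Let $\nabla$, $\Delta_M$ and $dv_M$ refer to the induced metric, and let $A$ and $N$ be the shape operator and the unit normal. We have the standard identities
\[
\Delta_Mu=0,\quad|\nabla u|=\sinh\theta,\quad|\nabla\cosh\theta|=|A\nabla u|,\quad
\Delta_M\cosh\theta=\big(|A|^2+\Ricbar(N,N)\big)\cosh\theta.
\]
Since $A$ is trace-free, $|A|^2\ge\frac m{m-1}|\nabla\theta|^2$ where $\theta>0$. On that set, therefore,
\begin{equation}\label{bochner}
(m-1)\Delta_M\theta\ge\coth\theta\,\big(|\nabla\theta|^2-k_0^2\sinh^2\theta\big).
\end{equation}

\textbf{Step 1.} Let $d\mu=\cosh^2\theta\,dv_M=\cosh\theta\,dv$. For any Lipschitz $\zeta$ we have $|\nabla\zeta|^2dv_M\le|D\zeta|^2d\mu$. Apply Lemma \ref{energy} to $-u$, with $\varphi=r/2-u(o)-2R$ on $B_{2u(o)+4R}$. The set $\{-u>\varphi\}$ contains $B_R$, and $\cosh\theta\le1+\cosh\theta\,|Du|^2$. By the Bishop--Gromov theorem, $\mu(B_R)=O(e^{4k_0R})$.

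Put $b_0=4k_0+1$. We deduce that a continuous function $W\ge0$ with $W=O(e^r)$ vanishes identically if, for some $b>b_0$,
\begin{equation}\label{gap}
b^2\int\zeta^2W\,d\mu\le\int|D\zeta|^2W\,d\mu\qquad\text{for all compactly supported Lipschitz }\zeta.
\end{equation}
Indeed, take $\zeta=(e^{-b_0r}-e^{-b_0R})_+$ and let $R\to\infty$, noting that $\int e^{-2b_0r}W\,d\mu<\infty$.

\textbf{Step 2.} Let $k\ge2k_0$ and $Z=\theta-ku$. On $\{Z>1\}$ we have $1\le\coth\theta\le\sqrt2$. With $\beta=2k/(m-1)$, \eqref{bochner} gives on this set
\[
(m-1)\,e^{\beta u}\diver_M(e^{-\beta u}\nabla Z)\ge|\nabla Z|^2+(k^2-2k_0^2)\sinh^2\theta\ge|\nabla Z|^2+\tfrac14k^2\cosh^2\theta.
\]
Multiply by $\zeta^2W$, where $W=e^{-\beta u}\min\{(Z-1)_+,1\}$, integrate by parts and use Young's inequality. We obtain \eqref{gap} with $b=k/(2m-2)$. Hence $\theta\le k_1u+1$ for some large $k_1$.

\textbf{Step 3.} Fix $k_2\in(k_0,k_1)$ and $\delta\in(0,1)$. By \eqref{bochner} and Young's inequality, there are $c_1,c_2>0$ such that, for all $k\in[k_2,k_1]$, the function $Z=\theta-ku$ satisfies
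\[
\Delta_MZ\ge c_1\cosh^2\theta-c_2|\nabla Z|^2\qquad\text{on }\{Z>\delta\}.
\]
Multiply by $\zeta^2W$, where now $W=(e^{LZ}-e^{L\delta})_+$ and $L>c_2$. The same computation gives \eqref{gap} with $b^2=c_1(L-c_2)$. Fix $L$ so that $b>b_0$. If $\theta\le(k+1/L)u+1$, then $W=O(e^u)=O(e^r)$, and so $\theta\le ku+\delta$. Starting from Step 2 and repeating this finitely many times, we reach $\theta\le k_2u+\delta$. Now let $\delta\to0$ and $k_2\to k_0$.

Finally, write hyperbolic space as $ds^2+e^{2\sqrt Gs}|dx|^2$ and take $u=k_0^{-1}\operatorname{arcsinh}(e^{-k_0s})$. Then $\sinh\theta=e^{-k_0s}$, so \eqref{eq} holds with $H=0$, and $\theta=k_0u$.
\end{proof}

\section{Examples}

On $P=\R\times\R^{n+1}$, with $n\ge1$, consider
\begin{equation}\label{model}
\sigma=dz^2+d\rho^2+j(\rho)^2g_{\mathbb S^n},\qquad j=\rho(1+\rho^2)^{-1/4},\qquad h=(1+\rho^2)^{p/2}.
\end{equation}
Then $0<j'\le1$ and
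\[
\frac{j'}j=\frac{2+\rho^2}{2\rho(1+\rho^2)},\qquad-\frac{j''}j=\frac{6+\rho^2}{4(1+\rho^2)^2},\qquad
\frac{h'}h=\frac{p\rho}{1+\rho^2},\qquad\frac{h''}h=\frac{p+p(p-1)\rho^2}{(1+\rho^2)^2}.
\]
The horizontal part of $\Ricbar$ is diagonal, with eigenvalues
\[
0,\qquad-n\frac{j''}j-\frac{h''}h,\qquad-\frac{j''}j+(n-1)\frac{1-j'^2}{j^2}-\frac{j'h'}{jh}.
\]
For $p=1/2$, both \eqref{H} and \eqref{V} hold and $h$ is unbounded. By Corollary \ref{CB} the only solutions on $P$ are the constants, although $z$ solves the linearized equation $\diver(h^2Du)=0$. For $p=-1$ and $n\ge8$, condition \eqref{H} holds and \eqref{V} fails.

We use two results of Bartnik \cite[Sections 3 and 4]{Ba}, stated here for a globally hyperbolic standard static spacetime.
\begin{itemize}
\item[(i)] If $\varphi$ is locally Lipschitz on $P$ with $h|D\varphi|\le1/2$, then on every bounded Lipschitz domain there is a solution, continuous up to the boundary, with boundary values $\varphi$.
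\item[(ii)] A uniform limit of solutions on a bounded domain is a solution, except at points lying on a null geodesic of the limit graph that reaches the boundary at both ends.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{examples}]
In both examples the metric $h^{-2}\sigma$ is complete, so the spacetime is globally hyperbolic.

(a) Take $P=\R^m$ and $h=\sqrt{1+x_1^2}$. Then $\Ricbar=\frac{h''}h(h^2dt^2-dx_1^2)$ is nonnegative on timelike vectors. The function $u(x_1)$ with $u'=1/(h\sqrt{1+h^2})$ is bounded and spacelike. It satisfies $h^2\cosh\theta\,u'=1$, so it is a solution.

(b) Take \eqref{model} with $p=-1$. We first construct a barrier. Let $c=1/128$, $\rho_0=160$ and
\[
s=\sqrt{z^2+\rho^2+\rho_0^4},\qquad W=\frac{8s^3}{(s+c\rho^2)^2}.
\]
Using $s\ge2/c$, we find
\[
\frac{W_\rho}W\le-\frac{c\rho}{2(s+c\rho^2)},\qquad|DW|\le40+32c\rho,\qquad\frac{|\partial^2W|}W\le\frac{C_0\,c}{s+c\rho^2}.
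\]
Here $\partial^2W$ is the matrix of second derivatives in $(z,\rho)$, and $C_0$ is an absolute constant. Thus, for $\rho\ge\rho_0$, we have $h|DW|\le1/2$ and $|\partial^2W|\le2C_0|W_\rho|/\rho$. Also $j'/j\ge1/(2\rho)$ and $|f'|\le1/\rho$. With $\theta$ the angle of the graph of $W$, it follows that on $\{\rho\ge\rho_0\}$
\begin{align*}
\frac{\diver(h^2\cosh\theta\,DW)}{h^2\cosh\theta}
&=\Delta W+h^2\cosh^2\theta\,D^2W(DW,DW)+(1+\cosh^2\theta)f'W_\rho\\
&\le\Big(C_1-\frac n2\Big)\frac{|W_\rho|}\rho,
\end{align*}
with $C_1$ an absolute constant. So $W$ is a strict supersolution there if $n$ is large.

For integers $i>\rho_0$, let $\Omega_i=\{|z|<i,\ \rho<i\}$ and $\varphi_i=(i+1-\rho^2/4)_+$. By (i), for each $\vartheta\in[0,1]$ there is a solution on $\Omega_i$ with boundary values $\vartheta\varphi_i$. By comparison it is nonnegative and depends continuously on $\vartheta$. Its value at the origin $o$ is $0$ for $\vartheta=0$. For $\vartheta=1$ that value is at least $1$, because $h=1$ on the axis $\rho=0$. Choose $\vartheta$ so that the solution $u_i$ has $u_i(o)=1$.

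Since $h|Du_i|<1$, we have $u_i\le1+|z|+\rho+\rho^2/2$. Wherever $c\rho^2\le s$ we have $W\ge2s$. This gives $u_i\le W$ on $\{\rho=\rho_0\}$, and also on the part of $\partial\Omega_i$ where $\varphi_i>0$. By the maximum principle, $u_i\le W$ on $\Omega_i\cap\{\rho\ge\rho_0\}$.

A subsequence converges locally uniformly to a function $u\ge0$ with $u(o)=1$. Along $z=0$ we have $u\le W\to0$ as $\rho\to\infty$, so $u$ is not constant. Suppose that $u$ were not a solution near some point $x$. By (ii), for every large $R$ its graph would contain a past-directed null geodesic from $x$ to $\partial B_R$. Since $h\le1$, the function $u$ would decrease along it by at least $R-r(x)$. This contradicts $u\ge0$, so $u$ is a solution on $P$.
\end{proof}

\end{document}
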